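\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\rG}{{\rm G}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\rd}{{\rm d}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dvol}{\,{\rm dvol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cs}{\operatorname{cs}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

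\begin{document}

\title{The boundary bubbles of anti-self-dual instantons\\ with Lagrangian boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the energy that a sequence of anti-self-dual instantons on $\HH^2\times\Sigma$ with Lagrangian boundary conditions loses at a boundary slice. As a measure on the slice, it is a finite sum of point masses in $8\pi^2\N$ and of energy densities of smooth holomorphic discs in the space of connections over $\Sigma$. The discs are limits of rescalings, and for $\SU(n)$ every disc occurs. This gives the description of the bubbles that was left open by Wehrheim and by Mrowka--Wehrheim, and it shows that the optimal energy quantum is $8\pi^2$.

We also prove an energy identity for the point masses, and the energy quantization for instantons on the half space that was conjectured by Salamon.
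\end{abstract}

\section{Introduction}

Salamon \cite{Sa} proposed a Floer theory for $3$-manifolds with boundary as a step towards the Atiyah--Floer conjecture, and it was constructed in \cite{SW}. Its trajectories are anti-self-dual instantons with Lagrangian boundary conditions. Their compactness theory is due to Wehrheim \cite{W2,W3} for Lagrangians that come from handle bodies, and to Mrowka--Wehrheim \cite{MW} for a larger class. A sequence of bounded energy converges away from finitely many interior points and boundary slices, and each of these absorbs at least some unspecified amount of energy.

These results do not say what the absorbed energy consists of. Wehrheim \cite[\S1]{W3} suggested that a rescaling in the two directions normal to a slice should produce holomorphic discs in the space of connections, but had no convergence statement. The problem is again listed as open in \cite[\S1.3]{MW}. A rescaling in all four directions leads instead to instantons on the half space that are flat on each boundary slice. Salamon conjectured that their energy is quantized, see \cite{Sa} and \cite[\S1]{W3}. There has since been much progress on the Atiyah--Floer conjecture for nontrivial bundles \cite{DFL,Wu}; the compactness arguments in \cite{Wu} are arranged so as to avoid a classification of bubbles. We settle both questions.\\

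\noindent{\bf Identification of the bubbles:} Apart from finitely many point masses, all the energy lost at a slice is carried by finitely many smooth holomorphic discs.\\

\noindent{\bf Exact quantization:} Every disc, every point mass, and every instanton on the half space has energy in $8\pi^2\Z$.\\

We work in the local model of \cite{W3}. Let $\Sigma$ be a closed connected Riemann surface. Points of $\HH^2=\{t\ge0\}$ are written $w=(s,t)$, and $D_r(s)\subset\HH^2$ is the closed half disc of radius $r$ about $(s,0)$. We put $D_r=D_r(0)$ and $D=D_{r_0}$. The set ${\rm int}\,D$ is the interior in $\HH^2$, so it includes boundary points. A metric of {\bf normal type} on $D\times\Sigma$ is one of the form $\rd s^2+\rd t^2+g_{s,t}$.

Let $\rG$ be a compact, connected, simply connected Lie group with Maurer--Cartan form $\vartheta$. We scale the invariant inner product so that $\eta=\frac16\la\vartheta\wedge[\vartheta\wedge\vartheta]\ra$ has periods in $8\pi^2\Z$. For $\SU(n)$ we take $\la\xi,\zeta\ra=-\tr(\xi\zeta)$. The {\bf energy} of a connection $\Xi$ is $\int|F_\Xi|^2$. The space $\cA(\Sigma)$ of smooth connections on the trivial bundle has the symplectic form $\omega(\alpha,\beta)=\int_\Sigma\la\alpha\wedge\beta\ra$.

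We fix a closed, gauge invariant set $\cL\subset\cA(\Sigma)$ of flat connections. We assume that its $L^p$-closure $\cL^p$ is a Lagrangian Banach submanifold for every $p>2$, and that its quotient by the based gauge group is compact, connected, and simply connected. This is the setting of \cite[Thm~6.1]{MW}, imposed for all $p>2$. It includes the handle body Lagrangians $\cL_Y$ of \cite{W3}. The boundary value problem is
\begin{equation}\label{bvp}
F_\Xi+*F_\Xi=0,\qquad\qquad \Xi|_{\{(s,0)\}\times\Sigma}\in\cL\quad\forall s .
\end{equation}
Throughout, $\Xi^\nu$ denotes a sequence of smooth solutions on $D\times\Sigma$ with respect to a $C^\infty$-convergent sequence of metrics of normal type. The following is known, see \cite[Thms~1.1, 1.2, 1.5]{W3} and \cite[Thm~6.1]{MW}.

\begin{thm}\label{known}{\bf (Wehrheim, Mrowka--Wehrheim)}\\
There is an $\ep_0>0$ such that, if the curvatures $F_{\Xi^\nu}$ are not uniformly bounded near a boundary slice, then a subsequence concentrates energy at least $\ep_0$ at that slice. Where the curvatures are bounded, a subsequence converges smoothly modulo gauge. A finite energy solution on the complement of a boundary slice extends smoothly across it after a gauge transformation.
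\end{thm}

Identify $\HH^2\cup\{\infty\}$ conformally with the closed unit disc $\DD$. A {\bf holomorphic disc} is a map $A:\DD\to\cA(\Sigma)$ that is smooth on $\DD\times\Sigma$ and satisfies
$$
\pd_sA+*\pd_tA=0,\qquad\qquad A(\pd\DD)\subset\cL .
$$
Its {\bf density} is the smooth function $e_A=\int_{\HH^2}\bigl(|\pd_sA|^2+|\pd_tA|^2\bigr)\,\rd s\,\rd t$ on $\Sigma$, and its energy is $E(A)=\int_\Sigma e_A$. Our main result is proven in section~\ref{sec:trees}.

\begin{thm}\label{main}{\bf (Structure of the lost energy)}\\
Suppose that the $\Xi^\nu$ have bounded energy. Then, after passing to a subsequence, there are a solution $\Xi^\infty$ on ${\rm int}\,D\times\Sigma$, finitely many interior or boundary points $x_i$ with multiplicities $m_i\in\N$, and finitely many nonconstant holomorphic discs $A_j$ attached to slices $\{(s_j,0)\}\times\Sigma$, such that
$$
|F_{\Xi^\nu}|^2\dvol\;\longrightarrow\;|F_{\Xi^\infty}|^2\dvol\;+\;8\pi^2\sum_i m_i\,\delta_{x_i}\;+\;\sum_j\delta_{(s_j,0)}\otimes e_{A_j}\dvol_\Sigma
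$$
as measures on ${\rm int}\,D\times\Sigma$. Moreover:
\begin{enumerate}
\item Each $A_j$ has energy in $8\pi^2\N$. It is holomorphic for the limit metric on its slice, and it is a limit of rescalings of $\Xi^\nu$ in the variable $w$, in the sense of proposition~\ref{disc}. The $s_j$ need not be distinct.
\item Modulo gauge, $\Xi^\nu\to\Xi^\infty$ smoothly away from the interior points and the boundary slices that carry mass.
\end{enumerate}
\end{thm}

The discs cannot be constrained any further, as we show in section~\ref{sec:examples}.

\begin{thm}\label{converse}{\bf (Every disc is a bubble)}\\
Let $\rG=\SU(n)$, equip $D\times\Sigma$ with a product metric, and let $A$ be a holomorphic disc. Then there are solutions $\Xi^\nu$ of energy at most $E(A)$ such that $|F_{\Xi^\nu}|^2\dvol\to\delta_0\otimes e_A\dvol_\Sigma$.
\end{thm}

\begin{cor}\label{sharp}{\bf (Optimal energy quantum)}\\
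If the curvatures $F_{\Xi^\nu}$ are not uniformly bounded on any $D_\delta\times\Sigma$, then for a subsequence there are $r^\nu\to0$ with
$$
\liminf_{\nu\to\infty}\int_{D_{r^\nu}\times\Sigma}|F_{\Xi^\nu}|^2\;\ge\;8\pi^2 .
$$
For $\rG=\SU(2)$ and $\Sigma=S^2$ there is such a sequence with energy at most $8\pi^2$. Its limit measure is a constant multiple of the area measure on the slice, so no energy concentrates at any point.
\end{cor}

Next, write $\HH^4=\HH^2\times\R^2$, and call $\{(s,0)\}\times\R^2$ its boundary slices. The following result contains Salamon's conjecture. It is proven in section~\ref{sec:iso}.

\begin{thm}\label{half}{\bf (Quantization on the half space)}\\
Let $\Xi$ be a smooth finite energy connection on $\HH^4$ that is flat on every boundary slice. Then $\int_{\HH^4}\la F_\Xi\wedge F_\Xi\ra\in8\pi^2\Z$. In particular, if $\Xi$ is anti-self-dual, then its energy lies in $8\pi^2\Z$.
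\end{thm}

The point masses in theorem~\ref{main} can themselves be resolved into bubbles. Below, $F_A$ is the component of the curvature along the slices.

\begin{thm}\label{points}{\bf (Energy identity at the points)}\\
After passing to a further subsequence, each $8\pi^2m_i$ is the sum of the energies of finitely many bubbles. Each of them has energy in $8\pi^2\N$ and is of one of the following types:
\begin{itemize}
\item[(a)] an anti-self-dual instanton on $\R^4$;
\item[(b)] an anti-self-dual instanton on the open half space, for which $t^{-1}F_A$ is square integrable near all but finitely many boundary points;
\item[(c)] a holomorphic disc in $\cA(S^2)$ with flat boundary values.
\end{itemize}
The bubbles are limits of rescalings of $\Xi^\nu$ at $x_i$, on regions that are eventually disjoint.
\end{thm}

\begin{rmk}\rm
The bubbles of type (b) are flat on the boundary slices only in the weak sense stated. We do not prove that they are smooth up to the boundary, and the integrality of their energy is shown without theorem~\ref{half}. Also, the convergence to the discs is proven in the energy norm, not in $C^\infty$.
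\end{rmk}

The integrality of the \emph{total} mass of a slice follows from the Chern--Simons argument of \cite[\S4]{W3}, in the general form provided by \cite{MW}. To see how this mass is distributed over $\Sigma$ we need two estimates that are local on $\Sigma$. They use only the flatness of the boundary slices. The first concerns the convex bodies $Q_\rho=\rho Q$, where
$$
Q=\{(w,z)\in\HH^2\times\R^2 \;:\; |w|^2+|z|\le1\}.
$$

\begin{lem}\label{lociso}{\bf (Local isoperimetric inequality)}\\
There is a constant $C$ such that every smooth connection $\Xi$ near $Q_\rho\subset\HH^4$ that is flat on the boundary slices satisfies
$$
\dist\Bigl(\int_{Q_\rho}\la F_\Xi\wedge F_\Xi\ra\,,\,8\pi^2\Z\Bigr)\;\le\;C\rho\,\frac{\rd}{\rd\rho}\int_{Q_\rho}|F_\Xi|^2 .
$$
\end{lem}

The second is lemma~\ref{local}. It bounds the derivatives of the curvature along the slices near every point that carries no mass, even while the curvature blows up on the slice. It builds on Wehrheim's observation \cite[Lemma~2.8]{W3} that $F_A$ is better behaved than the rest of the curvature because it vanishes on the boundary.

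\section{Isoperimetric inequalities}\label{sec:iso}

We will use the following properties of $\cL$.
\begin{itemize}
\item[(L1)] $\cL^p$ is modelled on a closed subspace of an $L^p$-space, and $L^p=T_A\cL^p\oplus*T_A\cL^p$ for all $A\in\cL^p$. There is a $C^\infty$-compact set $\cK\subset\cL$ that meets every $W^{1,p}$-gauge orbit in $\cL^p$. See \cite[\S\S3--4]{W1}.
\item[(L2)] Smooth paths in $\cL^p$ satisfy $\omega(\dot A,\ddot A)\le C\|\dot A\|_{L^2}^3$. See \cite[Lemma~1.9]{MW}.
\item[(L3)] Any $A_0,A_1\in\cL^p$ with $\|A_0-A_1\|_{L^2}\le\delta_\cL$ are joined by a smooth path in $\cL^p$ of $L^2$-length at most $C\|A_0-A_1\|_{L^2}$. See \cite[Lemma~1.10]{MW}.
\item[(L4)] Piecewise smooth loops in $\cL^p$ satisfy $\oint\omega(A,\dot A)\in8\pi^2\Z$.
\end{itemize}

The Chern--Simons form $\cs(\Xi)=\la\Xi\wedge\rd\Xi\ra+\frac13\la\Xi\wedge[\Xi\wedge\Xi]\ra$ is a primitive of $\la F_\Xi\wedge F_\Xi\ra$, and
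\begin{equation}\label{csgauge}
\cs(u^*\Xi)=\cs(\Xi)+\rd\la\Xi\wedge\rd u\,u^{-1}\ra-u^*\eta .
\end{equation}
For a compact domain $\Omega\subset\R^2$, write $\Xi=A+\Theta\,\rd\phi$ on $\pd\Omega\times\Sigma$. Then
\begin{equation}\label{stokes}
-\int_{\Omega\times\Sigma}\la F_\Xi\wedge F_\Xi\ra=-\int_{\pd\Omega\times\Sigma}\cs(\Xi)=\oint\Bigl(\omega(A,\dot A)-2\int_\Sigma\la\Theta,F_A\ra\Bigr)\rd\phi .
\end{equation}

To see (L4), note that the integral is homotopy invariant because $\cL^p$ is isotropic. The based quotient is simply connected, so the loop is homotopic to a smooth loop $u(\phi)^*A_0$ in one gauge orbit. By (\ref{csgauge}) and (\ref{stokes}) the integral then equals $\int_{S^1\times\Sigma}u^*\eta$.

A holomorphic disc has $E(A)=\oint\omega(A,\dot A)$. So (L4) gives $E(A)\in8\pi^2\N$ unless $A$ is constant.\\

\noindent{\bf Proof of lemma \ref{lociso}:}
By scaling we may take $\rho=1$. Define $\psi:D_1\times\DD\to Q$ by $\psi(w,\zeta)=(w,(1-|w|^2)\zeta)$, and put
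$$
J=\int_0^{2\pi}\!\int_{D_1}(1-|w|^2)\,\bigl|F_\Xi(\psi(w,e^{i\theta}))\bigr|^2\,\rd w\,\rd\theta .
$$
The derivative in the lemma is the same integral with the larger weight $1-|w|^4$. So it suffices to bound the distance by $CJ$. The distance is at most $4\pi^2$, so we may assume that $J$ is small. After a rotation, the inner integral at $\theta=0$ is at most $J/2\pi$.

We now replace $\Xi$ by $\psi^*\Xi$, which does not change $\int\la F\wedge F\ra$. The new connection is flat on $\{w\}\times\DD$ for every $w\in\pd D_1$. On the diameter this is the hypothesis, and on the arc $\psi(w,\cdot)$ is constant.

Put the restriction $a$ of $\Xi$ to $D_1\times\{1\}$ into radial gauge about $w=0$. In polar coordinates, $a=\bigl(\int_0^r *F_a\,r'\rd r'\bigr)\rd\phi$. The Cauchy--Schwarz inequality gives
$$
\|a\|_{L^2}^2\le\int_0^1\frac{\rd r}{r}\int_0^r\frac{r'\,\rd r'}{1-r'^2}\;\cdot\int_{D_1}(1-|w|^2)|F_a|^2\le CJ .
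$$
Extend this gauge to $D_1\times\DD$ by parallel transport along the segments in $\DD$ that start at $1$. By flatness, $\Xi$ then has no $\DD$-components over $\pd D_1$. Hence $\cs(\Xi)$ vanishes on $\pd D_1\times\DD$, and
$$
\int\la F_\Xi\wedge F_\Xi\ra=\int_{D_1\times S^1}\cs(\Xi).
$$

Let $u:D_1\times[0,2\pi]\to\rG$ be the gauge transformation with $u|_{\theta=0}=1$ that removes the $\rd\theta$-component. Then $u=1$ over $\pd D_1$. The connection $u^*\Xi$ is a path $b(\theta)$ of connections on $D_1$ from $a$ to $h^*a$, where $h=u|_{\theta=2\pi}$. Since $|\pd_\theta\psi|=1-|w|^2$, we have
$$
\int_0^{2\pi}\|\pd_\theta b\|_{L^2}\,\rd\theta\le C\sqrt J,\qquad\text{hence}\qquad \sup_\theta\|b(\theta)\|_{L^2}+\|\rd h\|_{L^2}\le C\sqrt J .
$$
So (\ref{csgauge}) yields
$$
\Bigl|\int\cs(\Xi)-\int u^*\eta\Bigr|\le\int_0^{2\pi}\|b\|_{L^2}\|\pd_\theta b\|_{L^2}\,\rd\theta+\|a\|_{L^2}\|\rd h\|_{L^2}\le CJ .
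$$

The map $u$ defines an integral $3$-current in $\rG$. It is constant on all faces but one, so its boundary is $\pm h_*[D_1]$, which has mass at most $CJ$. By the isoperimetric inequality of Federer--Fleming \cite[4.4.2]{Fe}, an integral $2$-cycle in $\rG$ of small mass $M$ bounds an integral current of mass at most $CM^{3/2}$. The difference of the two fillings is an integral cycle. Hence $\int u^*\eta$ lies within $CJ^{3/2}$ of a period of $\eta$.
\QED

\noindent{\bf Proof of theorem \ref{half}:}
Since the energy is finite, the right hand side in lemma~\ref{lociso} tends to zero along some sequence $\rho\to\infty$.
\QED

For $x\in\pd\HH^n$ let $Q_\rho(x)=x+Q_\rho$ if $n=4$, and $Q_\rho(x)=x+D_\rho$ if $n=2$. We call a finite measure $\lambda$ on an open subset of $\HH^n$ {\bf isoperimetric} with constant $c$ if, for every boundary point $x$, the monotone function $m(\rho)=\lambda(Q_\rho(x))$ satisfies
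\begin{equation}\label{iso}
\dist\bigl(m(\rho),8\pi^2\Z\bigr)\le c\,\rho\,m'(\rho)
\end{equation}
for almost all $\rho$ for which it is defined.

\begin{lem}\label{bothiso}
Let $\Xi$ solve (\ref{bvp}). Its energy measure is isoperimetric in the charts ${\rm int}\,D\times U$ given by a finite atlas of $\Sigma$, and the projection of this measure to ${\rm int}\,D$ is isoperimetric as well. The constant is uniform along a convergent sequence of metrics.
\end{lem}

\noindent{\bf Proof:}
The first claim follows from lemma~\ref{lociso}, because $\la F_\Xi\wedge F_\Xi\ra=-|F_\Xi|^2\dvol$.

The second is the argument of \cite{W3,MW}. Take $\Omega=D_\rho(s)$ in (\ref{stokes}), in a gauge with $\Theta=0$ on the arc. On the diameter $F_A=0$, so $m(\rho)=\oint\omega(A,\dot A)$. The $L^2$-length $\ell$ of $A$ along the arc satisfies $\ell^2\le C\rho\,m'(\rho)$. If $\ell>\delta_\cL$, then (\ref{iso}) is trivial. Otherwise (L3) splits the loop into a loop in $\cL^p$ and a loop of length at most $C\ell$. The first contributes an element of $8\pi^2\Z$ by (L4). The second contributes at most $C\ell^2$, as one sees by subtracting a constant from $A$.
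\QED

A {\bf boundary atom} of a measure is a boundary point of positive mass. Limits of measures are taken against compactly supported continuous functions.

\begin{lem}\label{decay}
Inequality (\ref{iso}) is preserved by rescalings about boundary points and by limits of measures. Let $\lambda$ be isoperimetric with constant $c$, and put $\alpha=1/c$.
\begin{enumerate}
\item The boundary atoms have mass in $8\pi^2\N$. Let $\lambda'$ be $\lambda$ with these atoms removed. Then $\lambda'(Q_\rho(x))\le C\rho^\alpha$ for small $\rho$, locally uniformly in $x$.
\item If $\lambda$ is defined on all of $\HH^n$, then its total mass lies in $8\pi^2\Z$. Moreover,
$$
\lambda(\HH^n\setminus Q_\rho(0))\le C\rho^{-\alpha},\qquad\qquad \lambda(Q_\rho(x))\le C\bigl(\rho/|x|^2\bigr)^\alpha ,
$$
where the second estimate holds for large $|x|$ and $\rho\le|x|/4$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:}
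Inequality (\ref{iso}) is scale invariant, and it is equivalent to
$$
\int_{\rho_1}^{\rho_2}\dist(m(\rho),8\pi^2\Z)\,\frac{\rd\rho}\rho\le c\bigl(m(\rho_2)-m(\rho_1)\bigr)\qquad\forall\rho_1<\rho_2 .
$$
This form passes to limits at the continuity points of $m$. Since $\int\rd\rho/\rho$ diverges at both ends, it also forces $m(0+)$ and $m(\infty)$ into $8\pi^2\Z$.

Removing the boundary atoms changes $m$ by a step function with values in $8\pi^2\Z$. So $\lambda'$ is again isoperimetric. If $m(\rho_1)\le4\pi^2$, then $m\le c\rho m'$ for $\rho\le\rho_1$, and hence
\begin{equation}\label{growth}
m(\rho)\le(\rho/\rho_1)^\alpha\, m(\rho_1).
\end{equation}
For $\lambda'$, the radius $\rho_1$ can be chosen locally uniformly in $x$. This proves (i).

For large $\rho$, the function $k=m(\infty)-m$ satisfies $k\le-c\rho k'$. This gives the first estimate in (ii). The second follows from the first and from (\ref{growth}) with $\rho_1=|x|/4$.
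\QED

\section{Curvature estimates}\label{sec:est}

Write $\Xi=A+\Phi\,\rd s+\Psi\,\rd t$ and put
$$
B_s=\pd_sA-\rd_A\Phi,\qquad B_t=\pd_tA-\rd_A\Psi,\qquad f=*F_A .
$$
Anti-self-duality means $B_t=*B_s$ and $\pd_t\Phi-\pd_s\Psi+[\Psi,\Phi]=f$. Thus $|F_\Xi|^2=2|B_s|^2+2|f|^2$. With the Bianchi identity one obtains, as in the proof of \cite[Lemma~2.3]{W3},
\begin{gather}
\nabla_sF_A=\rd_AB_s,\qquad\qquad\nabla_tF_A=\rd_A{*B_s},\label{bianchi}\\
(\nabla_s^2+\nabla_t^2)F_A=-\rd_A\bigl(*\rd_Af+RB_s\bigr)+2[B_s\wedge B_s].\label{lapf}
\end{gather}
Here $R$ is a bounded endomorphism formed from $\pd_s*$ and $\pd_t*$.

We write $\nabla$ for the full covariant derivative and $\nabla^\Sigma$ for the one along the slices. Let $U_\rho(z)\subset\Sigma$ be the closed disc of radius $\rho$ about $z$ in a fixed metric, and let $P_\rho=D_\rho(s)\times U_\rho(z)$. All constants are uniform along a convergent sequence of metrics.

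\begin{lem}\label{local}
There is an $\ep>0$ such that the following holds for small $\rho$. Let $\Xi$ be anti-self-dual on $P_{2\rho}$, with $f|_{t=0}=0$ and with energy $E\le\ep$. Then
\begin{enumerate}
\item $\int_{U_{3\rho/2}}\bigl(t^2|F_\Xi|^2+t^4|\nabla F_\Xi|^2\bigr)\le CE$ at every $w\in D_{3\rho/2}(s)$;
\item $\int_{P_\rho}\bigl(t^{-2}|f|^2+|\nabla^\Sigma B_s|^2\bigr)\le C\rho^{-2}E$;
\item $\int_{D_\rho(s)}\|B_s\|_{L^q(U_\rho)}^2\,\rd w\le C_q\,\rho^{4/q-2}E$ for $2\le q<\infty$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:}
Uhlenbeck's interior estimate (see \cite{U1} and \cite[Ch.~2, 4]{DK}) bounds $t^4|F_\Xi|^2+t^6|\nabla F_\Xi|^2$ at $(w,z)$ by a constant times the energy in a ball about $(w,z)$ whose radius is a small fixed multiple of $t$. Integration over $z$ gives (i).

For (ii) choose a cutoff function $\chi$ supported in $P_{3\rho/2}$, with $\chi=1$ on $P_\rho$ and $|\rd\chi|\le C/\rho$. Put
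$$
I=\int\chi^2\bigl(|\nabla f|^2+|\nabla^\Sigma B_s|^2\bigr)+\rho^{-2}E .
$$
Pair (\ref{lapf}) with $\chi^2f$ and integrate by parts. There is no boundary term because $f|_{t=0}=0$, and we obtain
$$
\int\chi^2|\nabla f|^2\le C\rho^{-2}E+C\int\chi^2|f||B_s|^2 .
$$
On each slice, the Weitzenb\"ock formula for $1$-forms gives
$$
\|\nabla^\Sigma\beta\|_{L^2}^2\le\|\rd_A\beta\|_{L^2}^2+\|\rd_A^*\beta\|_{L^2}^2+C\int_\Sigma(1+|f|)|\beta|^2 .
$$
Apply this to $\beta=\chi B_s$. By (\ref{bianchi}), $|\rd_AB_s|+|\rd_A^*B_s|\le C(|\nabla f|+|f|)$. Altogether,
\begin{equation}\label{Iest}
I\le C\rho^{-2}E+C\int\chi^2|f||B_s|^2 .
\end{equation}

To estimate the cubic term we use the embedding $W^{1,1}_0\subset L^2$ in dimension two, and then (i). With norms taken over $U_{3\rho/2}$,
$$
\bigl\|\chi|B_s|^2\bigr\|_{L^2}\le C\bigl\|\rd(\chi|B_s|^2)\bigr\|_{L^1}\le\frac{C\sqrt E}{t}\bigl(\|\chi\nabla^\Sigma B_s\|_{L^2}+\rho^{-1}\|B_s\|_{L^2}\bigr).
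$$
Since $f$ vanishes at $t=0$, Hardy's inequality gives $\int t^{-2}|\chi f|^2\le CI$. Therefore
$$
\int\chi^2|f||B_s|^2\le C\sqrt E\,\Bigl(\int t^{-2}|\chi f|^2\Bigr)^{1/2}\sqrt I\le C\sqrt E\,I .
$$
For small $\ep$ this is absorbed in (\ref{Iest}), which proves (ii). Finally, (iii) follows from (ii) and the Sobolev inequality for $|B_s|$ on $U_\rho$.
\QED

Lemma~\ref{local} gives no control of $\nabla_sB_s$ up to the boundary. That requires the Lagrangian condition and small energy over all of $\Sigma$.

\begin{lem}\label{global}
There is an $\ep>0$ such that every solution of (\ref{bvp}) on $D_{2r}(s)\times\Sigma\subset D\times\Sigma$ with energy $E\le\ep$ satisfies
$$
\|\nabla F_\Xi\|^2_{L^2(D_r(s)\times\Sigma)}+\|F_\Xi\|^2_{L^4(D_r(s)\times\Sigma)}\le Cr^{-2}E .
$$
\end{lem}

\noindent{\bf Proof:}
Let $y(w)=\|F_\Xi\|_{L^2(\{w\}\times\Sigma)}$, and let $\Delta=\rd^*\rd$. By \cite[Lemma~2.3 and its proof]{W3} and (L2),
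$$
\Delta|F_\Xi|^2\le-2|\nabla F_\Xi|^2+C|F_\Xi|^2+C|F_\Xi|^3,\qquad -\pd_t(y^2)\big|_{t=0}\le C(y^2+y^3).
$$
Let $\chi(w)$ be a cutoff function supported in $D_{2r}(s)$, with $\chi=1$ on $D_r(s)$ and $|\rd\chi|\le C/r$. Put $I=\int\chi^2|\nabla F_\Xi|^2+r^{-2}E$. Multiplying the first inequality by $\chi^2$ and integrating gives
$$
I\le Cr^{-2}E+C\int\chi^2|F_\Xi|^3+C\int_{\pd\HH^2}\chi^2(y^2+y^3).
$$
The Sobolev inequality on $D\times\Sigma$ gives $\|\chi F_\Xi\|_{L^4}^2\le CI$, so the second term is at most $C\sqrt E\,I$. On $\HH^2$ we have $|\rd y|\le C\|\nabla F_\Xi\|_{L^2(\Sigma)}+Cy$, and hence $\|\chi y^2\|_{L^2}\le C\|\rd(\chi y^2)\|_{L^1}\le C\sqrt{EI}$. It follows that
$$
\int_{\pd\HH^2}\chi^2(y^2+y^3)\le\int_{\HH^2}\bigl|\pd_t\bigl(\chi^2(y^2+y^3)\bigr)\bigr|\le C\sqrt I\bigl(\sqrt E+\sqrt{EI}\bigr).
$$
For small $\ep$ we conclude that $I\le Cr^{-2}E$.
\QED

\section{Convergence to holomorphic discs}\label{sec:discs}

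We now assume that the $\Xi^\nu$ have bounded energy, and that their energy measures converge to a measure $\mu$. Consider rescalings
$$
\sigma^\nu(w)=(s^\nu,0)+r^\nu w,\qquad s^\nu\to s_0\in(-r_0,r_0),\quad r^\nu\to0 ,
$$
which act trivially on $\Sigma$. Project the energy measures to $D$, pull them back by $\sigma^\nu$, and assume that the results converge to a measure $\lambda$ on $\HH^2$. Let $S\subset\pd\HH^2$ be the set of boundary atoms of $\lambda$, and let
$$
Z=\{z\in\Sigma\;:\;\mu(\{(s_0,0,z)\})>0\}.
$$
Both sets are finite by lemmas~\ref{bothiso} and \ref{decay}.

\begin{prp}\label{disc}
There is a possibly constant holomorphic disc $A$ such that the following holds for a subsequence and in suitable gauges. The rescaled connections converge to $A$ weakly in $L^2_{\rm loc}(\HH^2\times\Sigma)$. On compact subsets of $(\HH^2\setminus S)\times(\Sigma\setminus Z)$, their curvature components $B_s^\nu,B_t^\nu$ converge to $\pd_sA,\pd_tA$ in $L^2$, and the pulled back energy densities converge to $|\pd_sA|^2+|\pd_tA|^2$ in $L^1$.
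\end{prp}

The smoothness of the limit will come from the following lemma. The first half of its proof follows the usual approach to totally real boundary conditions, compare \cite{Ch}.

\begin{lem}\label{regular}
Let $p>2$, and let $A:\DD\to L^p(\Sigma,T^*\Sigma\otimes\mathfrak g)$ be H\"older continuous and holomorphic in the interior, with $A(\pd\DD)\subset\cL^p$. If one boundary value is smooth, then $A$ is smooth on $\DD\times\Sigma$.
\end{lem}

\noindent{\bf Proof:}
We write $A'$ for the derivative on $\DD$. Let $\gamma\in(0,1)$ be a H\"older exponent of $A$, with $\gamma\ne\frac12$. For $\xi\in\pd\DD$ let $y$ be the component of $A-A(\xi)$ in $*T_{A(\xi)}\cL^p$, for the splitting in (L1). It is harmonic, and the Cauchy--Riemann equation gives $\|A'\|_{L^p}\le C\|y'\|_{L^p}$. Since $A(\pd\DD)$ is a compact subset of a smooth submanifold,
$$
\|y(\xi')\|_{L^p}\le C\|A(\xi')-A(\xi)\|_{L^p}^2\le C|\xi'-\xi|^{2\gamma}\qquad\forall\xi'\in\pd\DD .
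$$
All constants are uniform in $\xi$. The Poisson formula yields
$$
\|A'((1-\delta)\xi)\|_{L^p}\le C(1+\delta^{2\gamma-1}),
$$
so $A$ has H\"older exponent $\min(2\gamma,1)$. After finitely many steps, $A$ is Lipschitz. By \cite[Thm~1.2]{W1}, a $W^{1,2p}$-solution of the Cauchy--Riemann equation with boundary values in a submanifold as in (L1) is of class $W^{k,p}$ for all $k$. Hence $A\in C^\infty(\DD,L^p)$.

Now let $\rd$ be the exterior derivative on $\Sigma$. The distribution valued function $\rd A$ is harmonic on $\DD$. By flatness its boundary values are $-\frac12[A\wedge A]$, so $\rd A\in C^\infty(\DD,L^{p/2})$. The function $\rd{*A}$ is its harmonic conjugate, and it is smooth at one boundary point. So it has the same regularity, and ellipticity gives $A\in C^\infty(\DD,W^{1,p/2})$.

If $p<4$, this improves $1/p$ to $2/p-1/2$. After finitely many repetitions we may take $p>4$. From then on $W^{k,p/2}$ is an algebra for all $k\ge1$, and each repetition gains one derivative.
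\QED

\noindent{\bf Proof of proposition \ref{disc}:}
We write $A^\nu,\Phi^\nu,\Psi^\nu,B_s^\nu,B_t^\nu$ for the components of the rescaled connections, and $f^\nu=*F_{A^\nu}$. Then
$$
B_t^\nu=*B_s^\nu,\qquad \pd_t\Phi^\nu-\pd_s\Psi^\nu+[\Psi^\nu,\Phi^\nu]=(r^\nu)^2f^\nu ,
$$
and the energy density is $2|B_s^\nu|^2+2|r^\nu f^\nu|^2$. The Hodge operators converge to that of the limit metric at $(s_0,0)$.

\medskip\noindent{\bf Step 1:} {\it The weak limit.}\\
Work on rectangles that exhaust $\HH^2$. Choose lines $\{t=t_1^\nu\}$ and $\{s=s_1^\nu\}$, with $t_1^\nu,s_1^\nu\in[1,2]$, along which the integrals of $\|B_s^\nu\|^2_{L^2(\Sigma)}$ are bounded. Fix the gauge by
$$
\Psi^\nu=0,\qquad\Phi^\nu|_{t=t_1^\nu}=0,\qquad A^\nu(s_1^\nu,0)\in\cK .
$$
Then $\pd_tA^\nu=B_t^\nu$ everywhere, and $\pd_sA^\nu=B_s^\nu$ on the horizontal line. Integrating from $(s_1^\nu,0)$ up to that line, along it, and then vertically, we get
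\begin{equation}\label{Abound}
\int_{-R}^R\;\sup_{0\le t\le R}\|A^\nu(s,t)\|_{L^2(\Sigma)}^2\,\rd s\le C_R\qquad\forall R .
\end{equation}
Moreover, $\pd_t\Phi^\nu=r^\nu\cdot r^\nu f^\nu$ implies $\Phi^\nu\to0$ in $L^2_{\rm loc}$. So a subsequence of $A^\nu$ has a weak limit $A$ in $L^2_{\rm loc}$, and $[A^\nu,\Phi^\nu]\to0$ in $L^1_{\rm loc}$. It follows that $B_s^\nu\rightharpoonup\pd_sA$ and $B_t^\nu\rightharpoonup\pd_tA$. Thus $A$ is a holomorphic map from the open half plane to $L^2$, and $\|A'\|^2_{L^2(\Sigma)}\,\rd w\le\lambda$, where $A'=(\pd_sA,\pd_tA)$.

Next we pass to the limit in the boundary condition. Let $X=W^{-2,2}(\Sigma)$, so that $L^1\subset X$ and the inclusion $L^2\subset X$ is compact. The derivatives $\pd_tA^\nu=B_t^\nu$ and $\pd_sA^\nu=B_s^\nu+\rd\Phi^\nu+[A^\nu,\Phi^\nu]$ are bounded in $L^1_{\rm loc}(\HH^2,X)$. With (\ref{Abound}), Rellich's theorem gives $A^\nu\to A$ in $L^1_{\rm loc}(\HH^2,X)$. Since $\pd_tA^\nu$ is bounded in $L^2$, the traces converge in $L^1_{\rm loc}(\R,X)$. After passing to a subsequence, they converge for almost all $s$.

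By (\ref{Abound}) and Fatou's lemma, for almost every $s$ some further subsequence $A^\nu(s,0)$ is bounded in $L^2$. Write it as $u_\nu^*A_0^\nu$ with $A_0^\nu\in\cK$. Then the $u_\nu$ are bounded in $W^{1,2}$, so they subconverge weakly and almost everywhere. Therefore, for almost all $s$,
\begin{equation}\label{weakbc}
A(s,0)=u^*A_0\qquad\text{for some}\quad u\in W^{1,2}(\Sigma,\rG),\ A_0\in\cK .
\end{equation}

\medskip\noindent{\bf Step 2:} {\it Strong convergence.}\\
Let $\Omega\subset\HH^2\setminus S$ and $K\subset\Sigma\setminus Z$ be compact. Every $z\in K$ is the centre of a box $P_{2\rho}=D_{2\rho}(s_0)\times U_{2\rho}(z)$ with $\mu(P_{2\rho})<\ep$. Lemma~\ref{local} applies to $\Xi^\nu$ on this box for large $\nu$, and $\sigma^\nu(\Omega)$ is eventually contained in $D_\rho(s_0)$. In the rescaled variables, part (ii) of that lemma gives
$$
\int_{\Omega\times K}|r^\nu f^\nu|^2\le C(r^\nu)^2,\qquad\qquad\int_{\Omega\times K}|\nabla^\Sigma B_s^\nu|^2\le C .
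$$
The derivatives $\nabla_sB_s^\nu$ and $\nabla_tB_s^\nu$ are also bounded in $L^2(\Omega\times K)$. Near boundary points outside $S$ this follows from lemma~\ref{global}, and in the interior it follows from lemma~\ref{local}~(i).

So $|B_s^\nu|$ is locally bounded in $W^{1,2}$, and hence in $L^4$. The connection forms are bounded in $L^2$, so the ordinary derivatives of $B_s^\nu$ are locally bounded in $L^{4/3}$. Thus $B_s^\nu$ is precompact in $L^1$, and by the $L^4$-bound also in $L^2$. This proves the convergence statements.

\medskip\noindent{\bf Step 3:} {\it There is a $q>2$ with $\int_{\HH^2}\|A'\|^2_{L^q(\Sigma)}\,\rd w<\infty$.}\\
For $z\notin Z$ let $\rho=c_0\min(1,\dist(z,Z))$, with a small constant $c_0$. The box $P_{2\rho}$ about $(s_0,0,z)$ then contains no boundary atom of $\mu$. By lemma~\ref{decay}~(i), $\mu(P_{2\rho})\le C\rho^\alpha<\ep$. The left hand side of lemma~\ref{local}~(iii) is invariant under rescalings of $w$, and it is weakly lower semicontinuous. Hence
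\begin{equation}\label{whitney}
\int_{\HH^2}\|A'\|^2_{L^q(U_\rho(z))}\,\rd w\le C\rho^{4/q-2+\alpha}.
\end{equation}
Since $Z$ is finite, $\Sigma\setminus Z$ can be covered by such discs with boundedly many radii in each dyadic range. The square of the $L^q$-norm is subadditive under unions. So the claim follows by summing (\ref{whitney}), provided $q>2$ is so close to $2$ that the exponent is positive.

\medskip\noindent{\bf Step 4:} {\it Smoothness.}\\
The function $\delta(w)=t/(1+|w|^2)$ is comparable to the distance from $\pd\DD$ in the disc model. Let $V$ be the disc of radius $t/2$ about $w$. We claim that $\lambda(V)\le C\delta(w)^\alpha$. For bounded $w$ this is lemma~\ref{decay}~(i), since $V\subset D_{2t}(s)$ and $V$ misses the boundary. For large $|w|$ it is the second estimate in lemma~\ref{decay}~(ii) if $8t\le|s|$, and the first estimate otherwise.

The mean value inequality on $V$, together with step 3, now gives
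$$
t\,\|A'(w)\|_{L^2}\le C\delta(w)^{\alpha/2},\qquad\qquad t\,\|A'(w)\|_{L^q}\le C .
$$
Interpolation yields $t\|A'(w)\|_{L^p}\le C\delta(w)^\gamma$ for some $2<p<q$ and $\gamma>0$. So, up to an additive constant in $L^2$, the map $A$ extends to a H\"older continuous map $\DD\to L^p$.

By (\ref{weakbc}) there is a $v\in W^{1,2}(\Sigma,\rG)$ such that one boundary value of $v^*A$ lies in $\cK$. Smooth maps are dense in $W^{1,2}(\Sigma,\rG)$ by \cite{ScU}. Applying smooth approximations of $v$ to the $\Xi^\nu$ replaces $A$ by $v^*A$ and preserves all convergence statements. So we may assume that $A$ takes values in $L^p$ and has one smooth boundary value.

In (\ref{weakbc}) we then have $\rd u=uA(s,0)-A_0u\in L^p$. Hence $A(s,0)\in\cL^p$ for almost all $s$, and $A(\pd\DD)\subset\cL^p$ by continuity. Lemma~\ref{regular} shows that $A$ is a holomorphic disc.
\QED

For theorem~\ref{points} we need a version in which $\Sigma$ is rescaled as well. Fix a boundary point, and a chart of $\Sigma$ in which the limit metric is Euclidean at that point. Let $\kappa^\nu(x)=x^\nu+\rho^\nu x$ be rescalings of $\HH^4$, where $\rho^\nu\to0$ and the $x^\nu\in\pd\HH^4$ tend to the given point. Put $\hat\Xi^\nu=(\kappa^\nu)^*\Xi^\nu$, and assume that the energy measures of these connections converge to a measure $\hat\mu$ on $\HH^4$.

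\begin{prp}\label{disc2}
Proposition~\ref{disc} holds with $\hat\Xi^\nu$, $\hat\mu$, $\R^2$ in place of $\Xi^\nu$, $\mu$, $\Sigma$, for any $s_0\in\R$. Here $\lambda$ and $S$ are still defined by the energy over the whole surface. The limit extends to a holomorphic disc in $\cA(S^2)$ with flat boundary values.
\end{prp}

\noindent{\bf Proof:}
The estimates of section~\ref{sec:est} are scale invariant. We apply them to the original connections, and make two changes to the previous proof.

In step 1 we work on discs that exhaust $\R^2$. On these we normalize the flat connection $A^\nu(s_1^\nu,0)$ to be zero. Then (\ref{Abound}) holds with the $L^2$-norms over these discs, and we use the space $X$ on each fixed disc. The limit takes values in $L^2(\R^2)$, which for $1$-forms equals $L^2(S^2)$. In (\ref{weakbc}) we obtain $A(s,0)=u^{-1}\rd u$ with $\rd u\in L^2(\R^2)$. Since $u$ is bounded, $u\in W^{1,2}(S^2,\rG)$.

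In step 3 we add $\infty$ to $Z$. For large $|z|$ we use the box of size $c_0|z|$ about $(s_0,0,z)$. By lemma~\ref{decay}~(ii) its $\hat\mu$-measure is at most $C|z|^{-\alpha}$. In the coordinate $1/z$ on $S^2$, lemma~\ref{local}~(iii) then gives (\ref{whitney}) with $\rho\simeq|z|^{-1}$.

Steps 2 and 4 are unchanged. In step 4, $\cL$ is the set of all flat connections on $S^2$, which is the handle body Lagrangian of the $3$-ball.
\QED

\section{Energy identities}\label{sec:trees}

It remains to find rescalings that capture all of the lost energy. We choose them by the familiar minimal radius argument. No separate analysis of the necks is needed, because the relevant masses are multiples of $8\pi^2$.

\begin{lem}\label{tree}
Let $n\in\{2,4\}$. Let $\lambda^\nu\to\lambda$ be isoperimetric measures with a common constant and with continuous densities, defined near a boundary atom $a\in\pd\HH^n$ of $\lambda$. After passing to a subsequence, there are finitely many rescalings $\sigma_j^\nu(x)=x_j^\nu+r_j^\nu x$, with $\pd\HH^n\ni x_j^\nu\to a$ and $r_j^\nu\to0$, such that the following holds. The pullbacks of $\lambda^\nu$ converge to measures $\lambda_j$ on $\HH^n$, with sets $S_j$ of boundary atoms, and
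\begin{enumerate}
\item for compact sets $\Omega_j\subset\HH^n\setminus S_j$, the images $\sigma_j^\nu(\Omega_j)$ are eventually disjoint;
\item $\lambda(\{a\})=\sum_j\lambda_j(\HH^n\setminus S_j)$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:}
We use induction on $M=\lambda(\{a\})\in8\pi^2\N$. Choose $\delta$ with $\lambda(Q_{4\delta}(a))<M+1$. Let $r_1^\nu>0$ be the least radius for which there is a boundary point $x_1^\nu\in Q_\delta(a)$ with $\lambda^\nu(Q_{r_1^\nu}(x_1^\nu))=M-1$. Then $r_1^\nu\to0$ and $x_1^\nu\to a$.

Pass to a subsequence for which $\lambda_1$ exists. Its total mass lies in $[M-1,M]$. By lemma~\ref{decay} it also lies in $8\pi^2\Z$, so it equals $M$.

No boundary atom of $\lambda_1$ has mass greater than $M-1$, for otherwise the radius $r_1^\nu/2$ would suffice for large $\nu$. So all boundary atoms have mass at most $M-8\pi^2$. If there are none, we are done. Otherwise apply the induction hypothesis to the pulled back measures at each of them, and compose the rescalings. This gives (ii). Property (i) holds because the new regions shrink to the distinct points of $S_1$, which lie outside $\Omega_1$.
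\QED

Properties (i) and (ii) imply that for every $\epsilon>0$ there are compact sets $\Omega_j\subset\HH^n\setminus S_j$, which may be enlarged at will, such that for all small $\delta$
\begin{equation}\label{exhaust}
\limsup_{\nu\to\infty}\;\lambda^\nu\Bigl(Q_\delta(a)\setminus\bigcup\nolimits_j\sigma_j^\nu(\Omega_j)\Bigr)\le\epsilon .
\end{equation}

\noindent{\bf Proof of theorem \ref{main}:}
Pass to a subsequence for which the energy measures converge to a measure $\mu$. By lemmas~\ref{bothiso} and \ref{decay}, only finitely many boundary slices carry mass, and the boundary atoms of $\mu$ have mass in $8\pi^2\N$. Theorem~\ref{known} and Uhlenbeck's interior theory \cite[\S4.4]{DK} provide $\Xi^\infty$ and assertion (ii). They also show that, away from those slices, $\mu$ is the sum of $|F_{\Xi^\infty}|^2\dvol$ and finitely many interior atoms with mass in $8\pi^2\N$.

Consider a slice $\{(s_0,0)\}\times\Sigma$ of positive mass, and let $Z\subset\Sigma$ be the set of atoms in it. Apply lemma~\ref{tree} to the projections of the energy measures to $D$. For each of the resulting rescalings, proposition~\ref{disc} provides a holomorphic disc $A_j$.

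Let $\varphi$ be a continuous function with compact support in $\Sigma\setminus Z$. Its integral over the slice with respect to $\mu$ is the limit of $\int_{D_\delta(s_0)\times\Sigma}\varphi|F_{\Xi^\nu}|^2$, as first $\nu\to\infty$ and then $\delta\to0$. By (\ref{exhaust}), we may replace $D_\delta(s_0)$ by the disjoint union of the $\sigma_j^\nu(\Omega_j)$, with an error of at most $\epsilon\sup|\varphi|$. By proposition~\ref{disc}, the resulting integral converges to $\sum_j\int_{\Omega_j\times\Sigma}\varphi|A_j'|^2$. Letting $\epsilon\to0$ and enlarging the $\Omega_j$, we obtain
$$
\int_{\{(s_0,0)\}\times\Sigma}\varphi\,\rd\mu=\sum_j\int_\Sigma\varphi\,e_{A_j}\dvol_\Sigma .
$$
Hence the restriction of $\mu$ to the slice is the sum of its atoms and of $\sum_je_{A_j}\dvol_\Sigma$. We discard the constant discs. The others have energy in $8\pi^2\N$ by (L4).
\QED

\noindent{\bf Proof of theorem \ref{points}:}
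At interior points the classical bubble tree construction \cite{Ta,Fee} decomposes the mass into bubbles of type (a).

At a boundary point $x_i$, apply lemma~\ref{tree} with $n=4$. This writes $8\pi^2m_i$ as a finite sum of terms $\hat\mu(\HH^4\setminus\hat Z)$. In each term, $\hat\mu$ is the limit measure of a rescaled sequence $\hat\Xi^\nu$, and $\hat Z$ is its set of boundary atoms. Each term lies in $8\pi^2\Z$ by lemma~\ref{decay}.

Fix one of these terms. Project the energy over the whole surface to $D$, and rescale it with the same centres and radii. Pass to a limit measure on $\HH^2$, and let $\hat S$ be its set of boundary atoms. We split $\HH^4\setminus\hat Z$ into three parts.

On the open half space, Uhlenbeck's theory gives a limit instanton $\hat\Xi$. There $\hat\mu$ is the sum of its energy measure and finitely many interior atoms, which decompose into bubbles of type (a). By lemma~\ref{local}~(ii) and Fatou's lemma, $t^{-1}F_A$ is square integrable for $\hat\Xi$ near every boundary point outside $\hat Z$. So $\hat\Xi$ is flat or of type (b).

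Near $(\pd\HH^2\setminus\hat S)\times\R^2$ the curvatures $F_{\hat\Xi^\nu}$ are locally bounded in $L^4$, by lemma~\ref{global}. So this set has no $\hat\mu$-mass.

For $a\in\hat S$, apply lemma~\ref{tree} with $n=2$ at $a$. Then repeat the last paragraph of the previous proof, with proposition~\ref{disc2} in place of proposition~\ref{disc}. This shows that on $(\{a\}\times\R^2)\setminus\hat Z$ the measure $\hat\mu$ is the sum of the densities of finitely many discs of type (c).

These three parts give the energy identity. The bubbles of types (a) and (c) have energy in $8\pi^2\N$, so the energy of $\hat\Xi$ lies in $8\pi^2\Z$ too. The regions belonging to different bubbles are eventually disjoint, by lemma~\ref{tree}~(i) and because the three parts are disjoint.
\QED

\section{Construction of bubbling sequences}\label{sec:examples}

We use Donaldson's solution of the Dirichlet problem \cite[Thm~1]{Do}. It states that on a holomorphic bundle over a compact K\"ahler manifold with nonempty boundary, every Hermitian metric over the boundary extends uniquely to a smooth metric with $\Lambda F=0$. The Dirichlet problem was used in a similar way by Jarvis--Norbury \cite{JN} and Norbury \cite{No}, in their work on Atiyah's correspondence \cite{At} between instantons and holomorphic maps to loop groups.\\

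\noindent{\bf Proof of theorem \ref{converse}:}
Choose a compact convex domain $\Omega$ with smooth boundary and $D\subset\Omega\subset\HH^2$. Choose a conformal diffeomorphism $\varphi:\Omega\to\HH^2\cup\{\infty\}$ with $\varphi(0)=0$, and regard $A\circ(\nu\varphi)$ as a connection $\Xi_0^\nu$ on the K\"ahler surface $\Omega\times\Sigma$.

Since $A$ is holomorphic, $\Xi_0^\nu$ has curvature of type $(1,1)$. Its contraction with the K\"ahler form is $f^\nu=*F_{A\circ(\nu\varphi)}$. These functions are uniformly bounded. They tend to zero for $w\ne0$, because $A(\infty)$ is flat. Hence $f^\nu\to0$ in $L^3$.

Let $H^\nu$ solve the Dirichlet problem for the holomorphic structure $\bar\pd_0$ of $\Xi_0^\nu$, with boundary value $1$. Then $\log\det H^\nu$ is harmonic and vanishes on the boundary, so $\det H^\nu=1$. The complex gauge transformation $g=(H^\nu)^{1/2}$ produces an anti-self-dual $\SU(n)$-connection $\Xi^\nu$ with
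\begin{equation}\label{chern}
g^{-1}F_{\Xi^\nu}\,g=F_{\Xi_0^\nu}+\bar\pd_0\bigl((H^\nu)^{-1}\pd_0H^\nu\bigr).
\end{equation}
It agrees with $\Xi_0^\nu$ on every boundary slice. So it solves (\ref{bvp}), and by (\ref{stokes}) its energy on $\Omega\times\Sigma$ is exactly $E(A)$.

By \cite[Lemma~3.1]{Si}, the metric $H=H^\nu$ satisfies
$$
\Delta\log\tr H\le C|f^\nu|,\qquad\qquad\Delta\tr H\le C|f^\nu|\tr H-c\,|H^{-1/2}\pd_0H|^2 .
$$
The first inequality and the maximum principle give $\log(\tr H/n)\le C\|f^\nu\|_{L^3}$. Since $\det H=1$, it follows that $H^\nu\to1$ uniformly. On the boundary we have $\rd\tr H=\rd\log\det H=0$. So integrating the second inequality gives $\|\pd_0H^\nu\|_{L^2}\to0$.

Now transport everything to $\HH^2\times\Sigma$ by $\nu\varphi$. Then $\Xi_0^\nu$ becomes the fixed connection $A$. The $L^2$-norms of $\pd_wH^\nu\,\rd w$ and of the mixed curvature components are unchanged. The $\rd w\wedge\rd\bar z$-component of the last term in (\ref{chern}) is a derivative along $\Sigma$ of $(H^\nu)^{-1}\pd_wH^\nu\,\rd w$, so it tends to zero in distributions. This component of the curvature determines $B_s^\nu$ and $B_t^\nu$, and $g\to1$ uniformly. Hence $(B_s^\nu,B_t^\nu)\rightharpoonup(\pd_sA,\pd_tA)$ weakly in $L^2(\HH^2\times\Sigma)$.

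The squared norm of this limit is $E(A)$, which is the total energy of $\Xi^\nu$. So the convergence is strong, and the energy of the remaining components tends to zero. Since $(\nu\varphi)^{-1}$ shrinks compact subsets of $\HH^2$ to $0$, the energy measures converge to $\delta_0\otimes e_A\dvol_\Sigma$.
\QED

Explicit discs come from Uhlenbeck's extended solutions \cite{U2}. Let $\Pi:\Sigma\to\mathbb{CP}^1$ be holomorphic of degree $k\ge1$, viewed as a family of orthogonal projections in $\mathbb C^2$. Then $\beta=(1-\Pi)\rd\Pi$ has type $(1,0)$. Put
$$
A(\zeta)=(1-\zeta)\beta^*-(1-\bar\zeta)\beta,\qquad\zeta\in\DD .
$$
The $(0,1)$-part of $A$ is holomorphic in $\zeta$, which is the Cauchy--Riemann equation. For $|\zeta|=1$ we have $A(\zeta)=u^{-1}\rd u$, where $u=\zeta^{-1/2}(\Pi+\zeta(1-\Pi))$ takes values in $\SU(2)$. So $A$ is a holomorphic disc for every handle body Lagrangian. Both partial derivatives of $A$ have norm $|\rd\Pi|$, and therefore
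$$
e_A=2\pi|\rd\Pi|^2,\qquad\qquad E(A)=8\pi^2k .
$$
By theorem~\ref{converse}, bubbling with no concentration at any point thus occurs in every genus.\\

\noindent{\bf Proof of corollary \ref{sharp}:}
By theorem~\ref{known}, a subsequence concentrates positive energy at the slice. If its energy is unbounded on every $D_\delta\times\Sigma$, the claim follows by a diagonal argument. Otherwise theorem~\ref{main} applies on some $D_\delta\times\Sigma$ and shows that the mass of the slice is at least $8\pi^2$.

For the last statement, apply theorem~\ref{converse} to the disc above, with $\Pi$ the identity of the round sphere.
\QED

\begin{thebibliography}{99}

\bibitem{At} M.~F.~Atiyah, Instantons in two and four dimensions, {\it Comm. Math. Phys.} {\bf 93} (1984), 437--451.

\bibitem{Ch} E.~M.~Chirka, Regularity of the boundaries of analytic sets, {\it Mat. Sb.} {\bf 117} (1982), 291--336.

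\bibitem{DFL} A.~Daemi, K.~Fukaya, M.~Lipyanskiy, Lagrangians, SO(3)-instantons and the Atiyah--Floer conjecture, arXiv:2109.07032.

\bibitem{Do} S.~K.~Donaldson, Boundary value problems for Yang--Mills fields, {\it J. Geom. Phys.} {\bf 8} (1992), 89--122.

\bibitem{DK} S.~K.~Donaldson, P.~B.~Kronheimer, {\it The Geometry of Four-Manifolds}, Oxford University Press, 1990.

\bibitem{Fe} H.~Federer, {\it Geometric Measure Theory}, Springer, 1969.

\bibitem{Fee} P.~M.~N.~Feehan, Geometry of the ends of the moduli space of anti-self-dual connections, {\it J. Differential Geom.} {\bf 42} (1995), 465--553.

\bibitem{JN} S.~Jarvis, P.~Norbury, Degenerating metrics and instantons on the four-sphere, {\it J. Geom. Phys.} {\bf 27} (1998), 79--98.

\bibitem{MW} T.~S.~Mrowka, K.~Wehrheim, $L^2$-topology and Lagrangians in the space of connections over a Riemann surface, {\it Geom. Funct. Anal.} {\bf 20} (2010), 1278--1305; arXiv:1005.0731.

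\bibitem{No} P.~Norbury, Periodic instantons and the loop group, arXiv:math-ph/9902007.

\bibitem{Sa} D.~A.~Salamon, Lagrangian intersections, 3-manifolds with boundary, and the Atiyah--Floer conjecture, {\it Proceedings of the ICM, Z\"urich 1994}, Birkh\"auser, 1995, 526--536.

\bibitem{SW} D.~A.~Salamon, K.~Wehrheim, Instanton Floer homology with Lagrangian boundary conditions, {\it Geom. Topol.} {\bf 12} (2008), 747--918.

\bibitem{ScU} R.~Schoen, K.~Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, {\it J. Differential Geom.} {\bf 18} (1983), 253--268.

\bibitem{Si} C.~T.~Simpson, Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization, {\it J. Amer. Math. Soc.} {\bf 1} (1988), 867--918.

\bibitem{Ta} C.~H.~Taubes, A framework for Morse theory for the Yang--Mills functional, {\it Invent. Math.} {\bf 94} (1988), 327--402.

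\bibitem{U1} K.~Uhlenbeck, Removable singularities in Yang--Mills fields, {\it Comm. Math. Phys.} {\bf 83} (1982), 11--29.

\bibitem{U2} K.~Uhlenbeck, Harmonic maps into Lie groups (classical solutions of the chiral model), {\it J. Differential Geom.} {\bf 30} (1989), 1--50.

\bibitem{W1} K.~Wehrheim, Banach space valued Cauchy--Riemann equations with totally real boundary conditions, {\it Commun. Contemp. Math.} {\bf 6} (2004), 601--635; arXiv:math/0401376.

\bibitem{W2} K.~Wehrheim, Anti-self-dual instantons with Lagrangian boundary conditions I: Elliptic theory, {\it Comm. Math. Phys.} {\bf 254} (2005), 45--89.

\bibitem{W3} K.~Wehrheim, Anti-self-dual instantons with Lagrangian boundary conditions II: Bubbling, {\it Comm. Math. Phys.} {\bf 258} (2005), 275--315; arXiv:math/0401377.

\bibitem{Wu} B.~J.~Wuebben, Cobordism maps and Atiyah--Floer isomorphisms for framed instanton homology I, arXiv:2611.10002.

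\end{thebibliography}

\end{document}
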